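\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\cal B}}
\newcommand{\LL}{{\bf L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Span}{\operatorname{span}}

\title{{\bf Physics from less.}\\ {\em Letter on Bernal, S\'anchez and Soler Gil's\\ ``Physics from scratch''}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\small {\bf Abstract.} Bernal, S\'anchez and Soler Gil \cite{BSS} argue that a symmetry between observers, imposed separately on one time and three space coordinates, leaves only four types of spacetime. The theorem behind this claim has an exceptional case, which later work excludes by extra hypotheses.

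We observe that the symmetry says precisely that certain subspaces of $T_pM\oplus T_p^*M$ are isotropic for the canonical symplectic form. Three results follow, in every dimension $n$. First, the spatial half of the postulate alone gives exactly four types, with no exception, and this conclusion is stable under small errors. Second, we find all the solutions of the full postulate for $m$ time and $q$ space coordinates; up to $\min(m,q)$ different speeds of light can coexist. Third, for any number of independent symmetries, a maximal set of observers has dimension at most $n(n-1)/2$. Equality holds exactly when the set is a coset of a group, and this group is then a Cayley--Klein group.}
\end{quote}

\section{Introduction}

In a letter on Tegmark's Mathematical Universe Hypothesis \cite{Te}, Bernal, S\'anchez and Soler Gil \cite{BSS} stress how few spacetimes survive a simple postulate on coordinate charts. The postulate attaches to each event a parameter $k$ in the circle $S^1=\R\cup\{\omega\}$, where $\omega=\pm\infty$. The tangent space is then Lorentzian ($k<0$), Galilean ($k=\omega$), dual Galilean or Carrollian ($k=0$), or Euclidean ($k>0$).

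The proof is due to Bernal, L\'opez and S\'anchez \cite{BLS}, who also found a residual case with up to four Euclidean products. The sharpest version known to us is that of Bernal, Javaloyes and S\'anchez \cite[Theorem 2.4]{BJS}. It gives a single $k$ under any one of four additional hypotheses: conservation of volume, transitivity, action by a group, or apparent temporality. These works treat $1+3$ coordinates and use both the temporal and the spatial symmetry. Other splittings are mentioned in \cite[Section 4]{BSS}, but not analyzed. The parallel line of derivations that goes back to Ignatowski \cite{Ig} (see \cite{MSS} for a modern one) relies on rotational invariance and a relativity principle.

After a symplectic reformulation (Section \ref{s2}), we go beyond these results in three directions (Section \ref{s3}):
\begin{enumerate}
\item {\em Fewer hypotheses.} If only the spatial symmetry is assumed, and $m$ coordinates are left free, there are exactly $\binom{m+3}{3}$ maximal structures (Theorem \ref{t1}). For one time coordinate this number is four.
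\item {\em Any splitting into time and space.} For $m+q$ coordinates we list all the solutions of the full postulate (Theorem \ref{t2}).
\item {\em Any number of symmetries.} We obtain a sharp bound on the dimension of a set of observers, and determine the sets that attain it (Theorem \ref{t3}).
\end{enumerate}
Section \ref{s4} compares the resulting spacetimes with the classical ones. Section \ref{s5} interprets each symmetry and proves stability, with the optimal exponent.

Several ingredients are classical. Lagrangian subspaces of $V\oplus V^*$ are the self-adjoint linear relations \cite{Ar}. Cayley--Klein groups are well known as the limits of orthogonal groups \cite{YRY,CDW}, and they include the $p$-brane Galilei and Carroll groups \cite{Be}. Characterizing a geometry by maximal mobility is the idea of the Helmholtz--Lie space problem. In dimension $1+3$, the matrix identities of \cite[Lemmas 3.1, 3.2]{BLS} are a coordinate antecedent of our Lemma \ref{l1}.

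\section{A symplectic mathematical structure}\label{s2}

We keep the background of \cite{BSS}, in any dimension:
\begin{quote}
{\bf MB}. $M$ is a smooth $n$-manifold, and a non-empty set $S_p$ of charts around $p$ is given for each $p\in M$.
\end{quote}
Let $\B$ be a family of disjoint non-empty subsets of $\{0,\dots,n-1\}$, called {\em blocks}. The symmetry postulate is:
\begin{quote}
{\bf SP}$(\B)$. If two charts $x,\tilde x$ belong to $S_p$, then $\partial_{x^b}\tilde x^a|_p=\partial_{\tilde x^a}x^b|_p$ whenever $a$ and $b$ lie in the same block.
\end{quote}
The postulate of \cite{BSS} is the case $n=4$, $\B=\{\{0\},\{1,2,3\}\}$.

Fix $p$ and put $V=T_pM$. A chart matters only through its {\em frame}, an isomorphism $e:\R^n\to V$ with vectors $e_a=\partial_{x^a}|_p$ and dual covectors $e^a=dx^a|_p$. Every frame comes from a chart. We call a non-empty set $S$ of frames {\em symmetric} if
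\begin{equation}\label{sp}
e^a(f_b)=f^b(e_a)\qquad(e,f\in S;\ a,b\in B;\ B\in\B).
\end{equation}
By Zorn's lemma, the symmetric sets are the non-empty subsets of the {\em maximal} ones. So it is enough to find these. Two sets are {\em isomorphic} if an element of $GL(V)$ maps one onto the other.

Give $V\oplus V^*$ the symplectic form $\sigma((v,\alpha),(w,\beta))=\alpha(w)-\beta(v)$. It is preserved by the action $A(v,\alpha)=(Av,\alpha\circ A^{-1})$ of $GL(V)$. Put
\[
\hat e_a=(e_a,e^a),\qquad I_B(S)=\Span\{\hat e_a: e\in S,\ a\in B\}.
\]
For a family $\LL=(L_B)_{B\in\B}$ of Lagrangian subspaces, let
\[
F(\LL)=\{e:\ \hat e_a\in L_B \mbox{ for all } a\in B,\ B\in\B\}.
\]
Finally, let $K=\prod_{B\in\B}O(|B|)\subset GL(n,\R)$. It acts on frames on the right, by an orthogonal change of the vectors of each block.

\begin{lemma}\label{l1}
\begin{enumerate}
\item[(a)] $S$ is symmetric if and only if every $I_B(S)$ is isotropic, that is, if and only if $S\subset F(\LL)$ for some $\LL$. In particular, each maximal set is some $F(\LL)$.
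\item[(b)] If every $I_B(S)$ is a Lagrangian $L_B$, then $F(\LL)$ is the only maximal set containing $S$.
\item[(c)] $F(\LL)K=F(\LL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{sp}) reads $\sigma(\hat e_a,\hat f_b)=0$, and every isotropic subspace lies in a Lagrangian one. This gives (a). In (b), a symmetric set $S'\supset S$ has $I_B(S')\supset L_B$ isotropic. Hence $I_B(S')=L_B$ and $S'\subset F(\LL)$. For (c), an orthogonal change acts by the same matrix on the $e_a$ and on the $e^a$.
\end{proof}

A subspace $D\subset V$ and a symmetric bilinear form $g$ on $D$ define the Lagrangian
\[
L(D,g)=\{(v,\alpha): v\in D,\ \alpha|_D=g(v,\cdot)\}.
\]
Every Lagrangian $L$ has this form for a unique pair. Indeed, let $D$ be its projection to $V$. As $L=L^\perp$, the intersection $L\cap V^*$ is the annihilator of $D$. So $g(v,w)=\alpha(w)$ is well defined for $(v,\alpha)\in L$ and $w\in D$, and it is symmetric.

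Below, $(v,\omega\alpha)$ stands for $(0,\alpha)$, and $(\omega v,\alpha)$ for $(v,0)$.

\begin{lemma}\label{l2}
Let a Lagrangian $L$ contain $\hat e_a$ for all $a\in B$. After an orthogonal change of the vectors $e_c$, $c\notin B$, the space $L$ is spanned by these $\hat e_a$ and by vectors $(e_c,\kappa_ce^c)$, $c\notin B$, with $\kappa_c\in S^1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the span of the $\hat e_a$, and $W$ the span of the $(e_c,0)$ and $(0,e^c)$, $c\notin B$. Then $\Gamma\subset L\subset\Gamma^\perp=\Gamma\oplus W$. So $L=\Gamma\oplus(L\cap W)$, and $L\cap W$ is a Lagrangian $L(D',g')$ of $W$. Declare the $e_c$ orthonormal, diagonalize $g'$ in an orthonormal basis of $D'$, and complete this to an orthonormal basis of their span. The $\kappa_c$ are the eigenvalues of $g'$, together with $\omega$ for the added vectors.
\end{proof}

\section{The resulting structures}\label{s3}

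\subsection{One symmetry}

Let $\B=\{X\}$, with $q=|X|$ spatial coordinates. Nothing is assumed about the other $m=n-q$.

\begin{theorem}\label{t1}
The map $(D,g)\mapsto F(L(D,g))$ is a bijection from the pairs for which $g$ has positive index at least $q$ onto the maximal symmetric sets. Up to isomorphism, there are exactly $\binom{m+3}{3}$ such sets.
\end{theorem}

\begin{proof}
Put $L=L(D,g)$. The spatial vectors of a frame in $F(L)$ are $g$-orthonormal. So the condition on the index is necessary for $F(L)\neq\emptyset$.

Suppose that it holds, and take any $(v,\alpha)\in L$ with $\alpha(v)=1$. Extend $v$ to a $g$-orthonormal family $(v_a)_{a\in X}$ in $D$. Choose $\alpha_a$ with $(v_a,\alpha_a)\in L$, taking $\alpha$ for $v$. Then $\alpha_a(v_b)=\delta_{ab}$. Adding a basis of $\bigcap_a\ker\alpha_a$ gives a frame $e$ with $\hat e_a=(v_a,\alpha_a)$. Thus $I_X(F(L))$ contains the non-empty open subset $\{\alpha(v)>0\}$ of $L$, and so equals $L$. By Lemma \ref{l1}, the set $F(L)$ is maximal, it determines $L$, and every maximal set arises in this way.

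By Sylvester's law, the pairs $(D,g)$ are classified by the positive index $\nu_+$, the negative index $\nu_-$, the nullity $\nu_0$ and the codimension $\nu_\omega$ of $D$. The numbers $\nu_+-q,\nu_-,\nu_0,\nu_\omega$ are arbitrary non-negative integers with sum $m$. There are $\binom{m+3}{3}$ choices.
\end{proof}

For $m=1$, the four structures are:
\begin{enumerate}
\item ($\nu_-=1$) a Lorentzian product on $V$;
\item ($\nu_\omega=1$) a hyperplane of $V$ with a Euclidean product;
\item ($\nu_0=1$) a line in $V$ with a Euclidean product on the quotient;
\item ($\nu_+=n$) a Euclidean product on $V$.
\end{enumerate}
A symmetric set determines its structure as soon as one transition matrix $e^{-1}f$ is not block diagonal. Indeed, the $\hat e_a$ and the $\hat f_a$, $a\in X$, then span different $q$-dimensional spaces, whose sum is a Lagrangian.

\subsection{Two symmetries}

Now let $\B=\{T,X\}$ split the coordinates into $m\geq1$ temporal and $q\geq1$ spatial ones. A {\em sector} of parameter $k\in S^1$ is a non-zero vector space $U$ with one of the following structures. Each has {\em standard bases}, whose vectors are labelled as temporal or spatial.
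\begin{enumerate}
\item If $k\neq0,\omega$: a non-degenerate symmetric form $g$, positive definite when $k>0$. A standard basis is orthogonal, with $g(u,u)=k$ on temporal vectors and $g(u,u)=1$ on spatial ones.
\item If $k=\omega$: a subspace $U'$, with Euclidean products on $U'$ and $U/U'$. In a standard basis, the spatial vectors are an orthonormal basis of $U'$, and the temporal ones project to an orthonormal basis of $U/U'$.
\item If $k=0$: the same as for $\omega$, with ``temporal'' and ``spatial'' interchanged.
\end{enumerate}
Call the sector {\em Euclidean} if $k\in(0,\infty)$. In a non-Euclidean sector, the structure fixes the numbers $m_k,q_k$ of temporal and spatial vectors. In a Euclidean one, only their sum is fixed.

A {\em splitting} is a decomposition $V=\bigoplus_kV_k$ into sectors with distinct parameters such that
\[
m_+=m-\sum m_k\geq0,\qquad q_+=q-\sum q_k\geq0,
\]
where the sums run over the non-Euclidean sectors. Its {\em frames} are obtained as follows. Take a union of standard bases with $m$ temporal vectors in all, place these in the block $T$, and act by any element of $K=O(m)\times O(q)$. The splitting is {\em full} if $m_k,q_k\geq1$ in every non-Euclidean sector, and $m_+,q_+$ are both positive or both zero.

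\begin{theorem}\label{t2}
Assigning to a splitting its set of frames is a bijection from the full splittings of $V$ onto the maximal symmetric sets. Hence a complete invariant of a maximal set is the list of the triples $(k,m_k,q_k)$ of its non-Euclidean sectors and the pairs $(k,\dim V_k)$ of its Euclidean ones.
\end{theorem}

\begin{proof}
Throughout, $a\in X$ and $c\in T$.

{\em Step 1: one sector.} For $k\neq0,\omega$, put $L_X^k=L(U,g)$ and $L_T^k=L(U,g/k)$. For $k=\omega$, put $L_X^k=L(U',h)$ and $L_T^k=L(U,\tau)$, where $h$ is the product on $U'$ and $\tau$ is the pull-back of the product on $U/U'$. For $k=0$, interchange $T$ and $X$ in this last definition. In each case the two Lagrangians determine the structure, and in any standard basis
\begin{equation}\label{sector}
L_X^k=\Span\{\hat e_a,\ (e_c,ke^c)\},\qquad L_T^k=\Span\{\hat e_c,\ (ke_a,e^a)\}.
\end{equation}

Suppose that a standard basis has at least one spatial vector. We claim that the $\hat e_a$ of all the standard bases with the same numbers of temporal and spatial vectors span $L_X^k$. As in Theorem \ref{t1}, it suffices to realize each $(v,\alpha)\in L_X^k$ with $\alpha(v)=1$. If $k\neq\omega$, then $v$ determines $\alpha$, and $v$ is a spatial unit vector, which extends to such a basis. If $k=\omega$, extend $v$ to an orthonormal basis of $U'$ and choose the temporal vectors in $\ker\alpha$; this is possible because $\ker\alpha$ maps onto $U/U'$. The same claim holds with $T$ and $X$ interchanged.

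{\em Step 2: splittings and pairs of Lagrangians.} A splitting defines $L_B=\bigoplus_kL_B^k$, for $B=T,X$. It has frames, and they all lie in $F(\LL)$.

Conversely, let $\LL=(L_T,L_X)$ be any pair and $f\in F(\LL)$. Apply Lemma \ref{l2} to $L_X$, changing the temporal vectors, and to $L_T$, changing the spatial ones. The second change does not disturb the first normal form. We get $e\in fK$ and elements $\kappa_i\in S^1$ such that
\begin{equation}\label{normal}
L_X=\Span\{\hat e_a,\ (e_c,\kappa_ce^c)\},\qquad L_T=\Span\{\hat e_c,\ (\kappa_ae_a,e^a)\}.
\end{equation}
Let $V_k$ be spanned by the $e_i$ with $\kappa_i=k$, and make it the sector in which these form a standard basis. By (\ref{sector}), this is a splitting with Lagrangians $\LL$, and $f$ is one of its frames.

Both Lagrangians in (\ref{normal}) are sums of lines in the planes $\R e_i\oplus\R e^i$. Checking one plane at a time gives
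\begin{align*}
V_k&=\{v:\ (v,\alpha)\in L_X \mbox{ and } (kv,\alpha)\in L_T \mbox{ for some }\alpha\}\quad(k\in\R),\\
V_\omega&=\{v:\ (0,\alpha)\in L_X \mbox{ and } (v,\alpha)\in L_T \mbox{ for some }\alpha\}.
\end{align*}
So the spaces $V_k$, and hence their structures, depend only on $\LL$. Therefore splittings correspond bijectively to pairs with $F(\LL)\neq\emptyset$, and the set of frames of a splitting is exactly $F(\LL)$.

{\em Step 3: maximality.} If the splitting is full, each sector contributes a spatial vector to some admissible union of standard bases, and a temporal vector to some such union. By Step 1, $I_B(F(\LL))=L_B$ for both blocks. So $F(\LL)$ is maximal and determines the splitting.

If it is not full, some sector $V_k$ contributes only spatial vectors to all these unions, or only temporal ones. By symmetry, assume the former. Then
\[
I_T(F(\LL))\subset P:=\bigoplus_{j\neq k}L_T^j .
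\]
In (\ref{normal}), choose $c\in T$; necessarily $\kappa_c\neq k$. Replace every $\kappa_a$ equal to $k$ by $\kappa_c$. The new pair $\LL'$ has $L'_X=L_X$ and $L'_T\supset P$, so $F(\LL)\subset F(\LL')$. Its sector of parameter $\kappa_c$ contains $V_k$ and the temporal vector $e_c$. By Step 1, $I_T(F(\LL'))$ contains $(\kappa_ce_a,e^a)$ for $e_a\in V_k$, and this vector is not in $P$. Thus $F(\LL')$ is strictly larger. Together with Lemma \ref{l1}(a), this finishes the proof.
\end{proof}

\subsection{Any number of symmetries}

Let $\B$ be a partition of all the coordinates into $r$ blocks. Gather the blocks into an ordered sequence of {\em classes} $C_1,\dots,C_s$. Choose non-zero reals $\lambda_a$, with a constant value $\lambda_B$ on each block $B$. Let $U_j\subset\R^n$ be the coordinate subspace of $C_1\cup\dots\cup C_j$, and let $g_j$ be the form $\sum_{a\in C_j}\lambda_a(x^a)^2$ on $U_j$. The {\em Cayley--Klein group} $G$ of these data consists of the invertible matrices that preserve every $U_j$ and every $g_j$.

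Write $E_{ca}$ for the matrix units. The Lie algebra of $G$ has one basis element for each unordered pair $\{a,c\}$ of distinct indices. It is $E_{ca}$ if the class of $c$ precedes that of $a$, and $\lambda_aE_{ca}-\lambda_cE_{ac}$ if the classes agree. So $G$ has dimension
\[
N=n(n-1)/2,
\]
and it determines the ordered classes and the ratios of the $\lambda_a$ within each.

Any $F(\LL)$ is given by equations that are linear in a frame and its inverse. It is therefore semialgebraic, and so a finite union of smooth submanifolds \cite[Chapter 2]{BCR}. Its dimension is the largest of theirs.

\begin{theorem}\label{t3}
Every coset $eG$ of a Cayley--Klein group of $\B$ is a maximal symmetric set. Every maximal symmetric set $S$ has $\dim S\leq N$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $S=eG$ for a Cayley--Klein group $G$ of $\B$;
\item[(ii)] $S=eH$ for some subgroup $H$ of $GL(n,\R)$;
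\item[(iii)] $\dim S=N$.
\end{enumerate}
In particular, any symmetric set of Hausdorff dimension greater than $N-1$ lies in a Cayley--Klein coset.
\end{theorem}

\begin{proof}
We identify $V$ with $\R^n$ through a frame $e$, so that frames become matrices and $e=\one$. Suppose that a set $S$ contains a smooth curve through $\one$ with velocity $\xi$. Differentiating $\hat f_a$ along it gives
\begin{equation}\label{tangent}
\xi\hat e_a:=(\xi e_a,\,-e^a\circ\xi)\in I_{\{a\}}(S).
\end{equation}
For $\xi=xE_{ca}-yE_{ac}$, with $c\neq a$, this vector is $(xe_c,ye^c)$.

{\em Step 1: $G$ is maximal.} For $B\subset C_j$, put $L_B=L(U_j,g_j/\lambda_B)$. The group $G$ preserves each $L_B$, and $\one\in F(\LL)$. So $G\subset F(\LL)$. Conversely, let $f\in F(\LL)$. For $a,b\in C_j$ we have $f_a\in U_j$ and $g_j(f_a,f_b)=\lambda_a\delta_{ab}$, so $f\in G$. Thus $G=F(\LL)$.

By (\ref{tangent}), $I_B(G)$ contains a non-zero vector of each plane $\R e_c\oplus\R e^c$, $c\notin B$. It also contains the $\hat e_a$, $a\in B$. Hence $I_B(G)=L_B$, and $G$ is maximal by Lemma \ref{l1}(b). Clearly (i) implies (ii) and (iii).

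{\em Step 2: a symmetric group $H\supset K$ lies in a Cayley--Klein group.} The group $K$ contains all sign changes of the coordinates and all permutations within blocks. So each $H$-invariant subspace is the coordinate subspace of a union of blocks. A maximal chain of invariant subspaces then defines classes $C_1,\dots,C_s$, for which $H$ is block triangular.

The diagonal submatrices on $C_j$ form a group $H_j$ acting irreducibly on $U=\R^{C_j}$. It is symmetric for the blocks in $C_j$, because taking this submatrix commutes with inversion. For one such block $B$, the space $I_B(H_j)\subset U\oplus U^*$ is isotropic and $H_j$-invariant. Its projections to $U$ and $U^*$ are non-zero and invariant, hence onto. Since its dimension is at most $\dim U$, both projections are bijective. So it equals $L(U,g)$ for a non-degenerate $H_j$-invariant symmetric form $g$. Invariance under $K$ makes $g$ diagonal and constant on blocks. These forms, one for each class, define the required group.

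If (ii) holds, then $K\subset H$ by Lemma \ref{l1}(c). So $H\subset G$ for some $G$, and $H=G$ by maximality. This proves that (ii) implies (i).

{\em Step 3: the bound.} Let $\Sigma\subset S$ be a submanifold, $e\in\Sigma$, and $\mathfrak t$ its tangent space at $e=\one$. Each $I_{\{a\}}(S)$ is isotropic. By (\ref{tangent}), for $\xi,\eta\in\mathfrak t$,
\[
0=\sigma(\hat e_a,\xi\hat e_a)=2\xi_{aa},\qquad 0=\sigma(\xi\hat e_a,\eta\hat e_a)=-[\xi,\eta]_{aa}.
\]
So $\mathfrak t$ lies in the $2N$-dimensional space of matrices with zero diagonal. There it is isotropic for each of the Kirillov forms
\[
\beta_h(\xi,\eta)=\sum_ah_a[\xi,\eta]_{aa}=\sum_{a<c}(h_a-h_c)(\xi_{ac}\eta_{ca}-\eta_{ac}\xi_{ca}),\qquad h\in\R^n.
\]
For $h_a=2^a$ this form is non-degenerate. Hence $\dim\mathfrak t\leq N$.

{\em Step 4: equality.} Suppose that $\dim\Sigma=N$. Then $\mathfrak t$ is Lagrangian for $\beta_h$, with $h_a=2^a$. Put $h'_a=4^a$. We have $\beta_{h'}(\xi,\eta)=\beta_h(J\xi,\eta)$, where $J$ acts on $P_{ac}=\R E_{ac}+\R E_{ca}$ as the scalar $2^a+2^c$. Isotropy for $\beta_{h'}$ gives $J\mathfrak t\subset\mathfrak t^\perp=\mathfrak t$. The scalars are distinct for distinct pairs, so
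\[
\mathfrak t=\bigoplus_{a<c}(\mathfrak t\cap P_{ac}).
\]
Each summand is isotropic in $P_{ac}$ and the total dimension is $N$, so each is a line.

By (\ref{tangent}), the space $L_a:=I_{\{a\}}(S)$ contains $\hat e_a$ and a line in each plane $\R e_c\oplus\R e^c$, $c\neq a$. It is therefore Lagrangian, and equal to the sum of these $n$ lines. In particular it is preserved by the sign changes of the vectors of $e$. The point $e\in\Sigma$ was arbitrary. So the closed group $H$ that preserves all the $L_a$ contains $f\theta f^{-1}$, for every $f\in\Sigma$ and every diagonal sign matrix $\theta$.

Let $\xi\in\mathfrak t\cap P_{ac}$, and let $\theta$ reverse only the coordinate $a$. Differentiate $f\theta f^{-1}\theta\in H$ along a curve in $\Sigma$ through $\one$ with velocity $\xi$. The result is $\xi-\theta\xi\theta=2\xi$. Hence $\mathfrak t\subset{\rm Lie}(H)$.

As a set of frames, $H$ lies in $F((L_a)_a)$. So it is symmetric for the partition $\B_0$ into singletons, and it contains the group $K$ of that partition. By Step 2, $H\subset G$ for a Cayley--Klein group $G$ of $\B_0$. Comparing dimensions, $\mathfrak t={\rm Lie}(G)$. By (\ref{tangent}), it follows that $I_{\{a\}}(G)=L_a$ for all $a$. Step 1 now gives $S\subset F((L_a)_a)=G$.

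Finally, let $a\neq c$ lie in one block $B$ of $\B$, and let $xE_{ca}-yE_{ac}$ span $\mathfrak t\cap P_{ac}$. The isotropic space $I_B(S)$ contains $(xe_c,ye^c)$ and $\hat e_c$, so $x=y$. Thus $a$ and $c$ are in the same class and $\lambda_a=\lambda_c$. So $G$ is a Cayley--Klein group of $\B$, and $S=G$ by maximality. This proves that (iii) implies (i).

For the last assertion, a maximal set containing the given one has integer dimension greater than $N-1$.
\end{proof}

\section{The (still small) family of classical spacetimes}\label{s4}

Let us compare the three theorems with the known models.

\begin{enumerate}
\item {\em One time coordinate.} The four structures of Theorem \ref{t1} are those of \cite{BSS}, except for the normalization of time.

If the temporal symmetry is added, a full splitting has either a single sector, or several sectors, all Euclidean. Indeed, a non-Euclidean sector uses up the only temporal vector and forces $m_+=q_+=0$. For $n=4$, the second alternative is the residual case of \cite{BLS}, which the statement in \cite{BSS} omits. We now see that it is a phenomenon of clocks alone: all its observers share one Euclidean product, and the length of their time unit depends on the sector in which it lies.

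With two Euclidean sectors of dimensions $n-1$ and $1$, the set of frames has dimension $(n-2)+(n-1)(n-2)/2=N-1$. So the threshold $N-1$ in Theorem \ref{t3} cannot be lowered.

\item {\em Several time coordinates.} A full splitting has at most $\min(m,q)$ non-Euclidean sectors, and this number is attained. Each has its own speed of light $\sqrt{-k}\in[0,\infty]$. Lorentzian, Galilean and Carrollian sectors can coexist at one event.

For example, take $m=q=2$. Consider the group of independent boosts in the planes $(t^1,x^1)$ and $(t^2,x^2)$, with different speeds of light. It is symmetric, its matrices have determinant $1$, and their temporal blocks are positive definite. It already spans $L_T$ and $L_X$, so the only maximal set containing it has two sectors. Thus conservation of volume and transitivity, each of which gives a single $k$ in \cite{BJS}, no longer do so.

\item {\em Several blocks.} Call {\em type} of a Cayley--Klein group its ordered classes, together with the signs of the $\lambda_B$ up to a common sign in each class. The number of types is
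\[
\sum_{s=1}^r s!\,\genfrac{\{}{\}}{0pt}{}{r}{s}\,2^{r-s}=1,\ 4,\ 22,\ 160,\ \dots\qquad(r=1,2,3,4,\dots),
\]
where the braces are Stirling numbers of the second kind. The number four of \cite{BSS} is the second term.
\end{enumerate}

Theorem \ref{t3} does not list the maximal sets of lower dimension for $r\geq3$. The following example shows why no list like that of Theorem \ref{t2} should be expected. Take three blocks of size $d$, and three Euclidean products $h_1,h_2,h_3$ on $\R^d$. On $V=\R^d\oplus\R^d\oplus\R^d$ put $L_i=L(V,h_i\oplus h_i\oplus h_i)$. For any permutation $\pi$, fill the $i$-th block with an $h_i$-orthonormal basis of the $\pi(i)$-th summand. These frames lie in $F(\LL)$ and span each $L_i$. So $F(\LL)$ is maximal and determines $\LL$.

Normalize $h_1=\one$. If two such sets are isomorphic, the threefold sums of their pairs of matrices $(h_2,h_3)$ are simultaneously similar. By the Krull--Schmidt theorem the pairs themselves are similar, and by polar decomposition they are orthogonally similar. The converse is clear. Hence the case $r=3$ contains the classification of pairs of positive definite matrices under simultaneous orthogonal similarity.

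\section{The physical meaning of each symmetry}\label{s5}

In \cite{BLS,BSS}, the two symmetries express agreement between standard observers on the units of length and of time. For one time coordinate, our results separate their roles:
\begin{itemize}
\item Agreement on rods gives $L_X$, and with it the type of spacetime.
\item Agreement on clocks gives $L_T$, and with it the value of $k$. In each plane of (\ref{normal}), $\kappa_i$ is the ratio of the slopes of $L_X$ and $L_T$. So $k$ is a cross-ratio of the four Lagrangians $V$, $V^*$, $L_T$, $L_X$.
\item The smoothness requirement SC of \cite{BSS} has a natural counterpart that treats all the types at once: the $L_B$ should be smooth subbundles of $TM\oplus T^*M$. For $L_X$ this is automatic near $p$ if two charts are standard throughout a neighborhood of $p$, and their transition matrix at $p$ is not block diagonal. Then $L_X$ is a sum of two smooth subbundles, and has constant rank.
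\end{itemize}

Real measurements satisfy a symmetry only approximately, as is stressed in \cite{BJS}. Theorem \ref{t1} survives this.

\begin{proposition}\label{stab}
There is a constant $C=C(n)$ with the following property. Let $S$ be a non-empty set of frames whose transition matrices have operator norm at most $R$. Suppose that
\[
|e^a(f_b)-f^b(e_a)|\leq\varepsilon\qquad(e,f\in S;\ a,b\in X),
\]
with $CR\sqrt\varepsilon\leq1$. Then there is a single Lagrangian $L$ such that each $f\in S$ has some $f'\in F(L)$ with $\|f^{-1}f'-\one\|\leq CR\sqrt\varepsilon$. If $m\geq1$, the exponent $1/2$ is optimal.
\end{proposition}

\begin{proof}
We first claim the following. If $Y\subset\R^{2d}$ is compact and $|\sigma|\leq\varepsilon$ on $Y\times Y$, then some Lagrangian is within distance $\sqrt{\gamma_d\varepsilon}$ of every point of $Y$. Here $\gamma_0=0$ and $\gamma_d=1+3\gamma_{d-1}$.

The case $d=0$ is trivial. For $d\geq1$, let $w$ be a longest vector of $Y$, of length $\rho$. If $\rho^2\leq\varepsilon$, any Lagrangian will do. Otherwise, choose orthonormal symplectic coordinates $(x,y,u)\in\R\times\R\times\R^{2d-2}$ with $w=(\rho,0,0)$. On $Y$ we have $|x|\leq\rho$ and $|y|\leq\varepsilon/\rho\leq\sqrt\varepsilon$. So $|xy'-yx'|\leq2\varepsilon$ for any two points of $Y$, and $|\sigma(u,u')|\leq3\varepsilon$. Induction gives a Lagrangian $L'\subset\R^{2d-2}$, and $\R w\oplus L'$ proves the claim.

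Apply the claim to the closure of $\{\hat f_a:f\in S,\ a\in X\}$, in the coordinates of a fixed frame of $S$, and call the Lagrangian $L$. Passing to the coordinates of $f\in S$ multiplies distances by at most $R$. In these coordinates there are $(v_a,\alpha_a)\in L$ within $\mu=R\sqrt{\gamma_n\varepsilon}$ of $\hat f_a$, and $\mu$ is small if $C$ is large.

The matrix $(\alpha_a(v_b))$ is symmetric and equals $\one+O(\mu)$, with constants depending only on $n$. Recombining the $(v_a,\alpha_a)$ by its inverse square root moves them by $O(\mu)$ and achieves $\alpha_a(v_b)=\delta_{ab}$. Put
\[
f'_a=v_a\quad(a\in X),\qquad f'_c=f_c-\sum_{a\in X}\alpha_a(f_c)v_a\quad(c\notin X).
\]
Then $f^{-1}f'=\one+O(\mu)$, so $f'$ is a frame. Its spatial covectors are the $\alpha_a$, so $f'\in F(L)$.

For optimality, fix $a\in X$ and $c\notin X$, and take the three frames $\one$, $\one+tE_{ac}$, $\one+tE_{ca}$. They satisfy the hypothesis with $\varepsilon=t^2$ and $R$ bounded as $t\to0$. Their $a$-th hatted vectors are $\hat e_a$, $\hat e_a-t(0,e^c)$ and $\hat e_a+t(e_c,0)$. An error $o(t)$ would put vectors $(0,e^c)+o(1)$ and $(e_c,0)+o(1)$ in one Lagrangian, which is impossible.
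\end{proof}

\section{Conclusion}

The scarcity of spacetimes emphasized in \cite{BSS} needs less than was assumed there. With one time coordinate, a symmetry of rods alone leaves four possibilities in every dimension, and an approximate symmetry leaves a bounded family of observers close to one of them. The uniqueness of the speed of light is more delicate. The postulate guarantees it when time or space is one-dimensional, and not otherwise. For any splitting of the coordinates, the Cayley--Klein geometries are singled out by allowing as many standard observers as possible.

These are statements of linear geometry, and they do not depend on one's opinion of Tegmark's hypothesis. They do show that the example offered in its support is robust, and they locate its limits.

\end{document}
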